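\documentclass[11pt]{amsart}
\usepackage[margin=2.45cm]{geometry}
\usepackage{amssymb}

\newcommand{\dbar}{\bar{\partial}}
\newcommand{\ddb}{i\partial\bar{\partial}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\hol}{\mathfrak{h}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fut}{Fut}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\title{Entropy Decay and Convergence of the Sasaki-Ricci Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the two theorems of Collins which relate stability to exponential convergence of the Sasaki-Ricci flow. By solving one linear equation, we write the rate of decrease of the entropy of the transverse Ricci potential as a sum of two squares. If the Futaki invariant vanishes and the $\dbar$ Laplacian on transverse foliate vector fields has a uniform spectral gap, the triangle inequality then forces the entropy to decay exponentially. The same argument shows that a gap of size $K/t$, with $K$ large, is already enough for convergence.
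\end{abstract}

\maketitle

\section{Introduction}

The Sasaki-Ricci flow of Smoczyk, Wang and Zhang \cite{SWZ} deforms a Sasaki metric by running the K\"ahler-Ricci flow transversally to the Reeb foliation. It exists for all time, but if the basic first Chern class is positive it need not converge, and one looks for stability conditions under which it does. For K\"ahler manifolds, Phong and Sturm \cite{PS} found such a condition in the spectrum of the $\dbar$ Laplacian on vector fields. They assumed bounded curvature and a lower bound for the Mabuchi energy. Phong, Song, Sturm and Weinkove \cite{PSSW} dispensed with the curvature bound (see also \cite{MS}), and Zhang \cite{Zhang} replaced the energy bound by the vanishing of the Futaki invariant.

Collins \cite{C} carried this theory over to Sasaki manifolds, including irregular ones, by working with the sheaf $\E$ of transverse foliate vector fields. To state his results, let $(S,\xi,\eta_0,\Phi_0,g_0)$ be a compact connected Sasaki manifold of dimension $2n+1$ with $(2n+2)[\frac12 d\eta_0]_B=c_1^B(S)$, and let $g(t)$ be the solution of
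\[
\partial_t g^T=-Ric^T+(2n+2)g^T,\qquad g(0)=g_0.
\]
Write $\hol=H^0(\E^{1,0})$, and let $\lambda_t$ be the first positive eigenvalue of $\dbar^{\dagger}\dbar$ on global sections of $\E^{1,0}$ at time $t$. The conditions in question are the following.
\begin{enumerate}
\item[(M)] The Mabuchi energy has a lower bound on the K\"ahler class of $\eta_0$.
\item[(F)] The Futaki invariant is identically zero.
\item[(C)] Every Sasaki structure in the $C^\infty$ closure of the diffeomorphism orbit of $(\xi,\eta,\Phi)$ has $\dim H^0(\E^{1,0})\le\dim\hol$.
\item[(T)] $\inf_{t\ge0}\lambda_t>0$.
\end{enumerate}
In (C), the structure $(\xi,\eta,\Phi)$ is allowed to vary in the K\"ahler class of $\eta_0$ as the limit is taken. This is how the condition is applied in \cite[\S\S7--8]{C}, and it matches condition (B) of \cite{PS}, where only the complex structure is fixed. (With $\eta$ frozen the condition would be empty, since the triple determines the metric and its orbit is therefore closed.) We use (C) only for limits of pull-backs of the structures along the flow.

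\begin{Theorem}[\cite{C}, Theorem 1.1]\label{thm1}
Suppose that $Rm^T$ is uniformly bounded along the flow.
\begin{enumerate}
\item[{\it (i)}] Under condition (M), $\|Ric^T(t)-(2n+2)g^T(t)\|_{(s)}\to0$ as $t\to\infty$ for each $s\ge0$, the Sobolev norm $\|\cdot\|_{(s)}$ being that of $g(t)$.
\item[{\it (ii)}] Under conditions (M) and (C), $g(t)$ tends to a Sasaki-Einstein metric in $C^\infty$ at an exponential rate.
\end{enumerate}
\end{Theorem}

The second theorem has no curvature hypothesis.

\begin{Theorem}[\cite{C}, Theorem 1.2]\label{thm2}
The flow has the following properties.
\begin{enumerate}
\item[{\it (i)}] Under conditions (F) and (T), $g(t)$ tends to a Sasaki-Einstein metric in $C^\infty$ at an exponential rate.
\item[{\it (ii)}] Conditions (F) and (T) hold whenever $g(t)$ tends to a Sasaki-Einstein metric in $C^\infty$.
\item[{\it (iii)}] Such convergence is therefore always exponential.
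\end{enumerate}
\end{Theorem}

Our purpose is to give a simpler proof of both theorems. The closest earlier argument is that of Zhang \cite{Zhang}, which is adapted in \cite[\S9]{C}. It compares $\lambda_t$ with a weighted eigenvalue, and the latter with the second eigenvalue of a drift Laplacian on functions. Expanding the Ricci potential $u$ in eigenfunctions then gives a strict Poincar\'e inequality. One evolution equation shows that $u\to0$, and another shows that the variance of $u$ decays exponentially once $u$ is small. A smoothing lemma and an induction on Sobolev norms finish the proof. In \cite{C} the last stage also calls on the Bando-Mabuchi lower bound and on perturbation theory for eigenvalues, and Theorem~\ref{thm1} is proved from a separate differential inequality.

We need none of these steps. We differentiate only the entropy $H=-\int_S ue^{-u}d\mu$, and find a vector field $V$ such that
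\[
-\dot H=\int_S\left(|\nabla u-V|^2+|\dbar V|^2\right)e^{-u}d\mu .
\]
By the definition of $\lambda_t$, the right side controls the distance from $\nabla u$ to $\hol$. Condition (F) says that this distance is the whole norm of $\nabla u$, which in turn controls $H$. Thus $\dot H\le -c\lambda_t(1+\lambda_t)^{-1}H$ from the initial time on, with no smallness assumption and no error terms. Since $\lambda_t$ enters explicitly, we also obtain a slightly stronger statement.

\begin{corollary}\label{cor}
There is a constant $K$, depending only on $g_0$, with the following property. If (F) holds and $\lambda_t\ge K/t$ for all large $t$, then $g(t)$ tends to a Sasaki-Einstein metric in $C^\infty$ at an exponential rate.
\end{corollary}

The ingredients have a history. The monotonicity of $H$ along the K\"ahler-Ricci flow is due to Pali \cite{Pali} and to \cite{PSSW}, and the functional was studied further by He \cite{He2} and Donaldson \cite{Don}. The sum of squares is H\"ormander's $L^2$ method \cite{Hor} with the remainder retained, a device familiar from Berndtsson's convexity theorem \cite{Ber} and from variance inequalities in convex geometry \cite{CFM}. Our contribution is to combine this remainder directly with (F) and (T), so that the inequality closes up on $H$. Like the earlier proofs, ours quotes Perelman's estimates, local regularity for the K\"ahler-Ricci flow and, for Theorem~\ref{thm1} part {\it (ii)}, Cheeger-Gromov compactness. None of these involves a stability hypothesis, and no result proved in \cite{C} is used.

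The paper is arranged as follows. Notation and Perelman's estimates are recalled in \S2, and the inequality for $H$ is proved in \S3. Part {\it (i)} of Theorem~\ref{thm1} is deduced in \S4, and convergence under (F) and (T) in \S5. A semicontinuity lemma in \S6 gives the rest of Theorem~\ref{thm1}, and \S7 completes the proofs of Theorem~\ref{thm2} and Corollary~\ref{cor}.

\section{Transverse K\"ahler Geometry and the Sasaki-Ricci Flow}

General references for this section are \cite{BG, FOW}. A Sasaki structure is a metric $g$ together with a unit Killing field $\xi$ such that $\eta=g(\xi,\cdot)$ and $\Phi=\nabla^g\xi$ satisfy
\begin{equation}\label{sasaki}
(\nabla^g_X\Phi)Y=\eta(Y)X-g(X,Y)\xi .
\end{equation}
There are foliation charts $(x,z^1,\dots,z^n)$ with $\xi=\partial_x$, in which $g^T=g-\eta\otimes\eta$ is a K\"ahler metric in the variables $z$, with K\"ahler form $\frac12d\eta$. Functions and tensors which are pulled back from the $z$ variables are called \emph{basic}. Local K\"ahler identities hold for them verbatim, and so do integration by parts and the maximum principle on $S$.

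Let $\nabla^T$ be the transverse Levi-Civita connection on $D=\ker\eta$. The differences $\nabla^g-\nabla^T$ and $Rm-Rm^T$ are universal algebraic expressions in $g,\eta,\Phi$, and by \eqref{sasaki} so are their derivatives. Hence, for a basic tensor $B$,
\begin{equation}\label{compare}
|(\nabla^g)^kB|\le C_k\sum_{j\le k}|(\nabla^T)^jB|,\qquad
|(\nabla^g)^kRm|\le C_k\Big(1+\sum_{j\le k}|(\nabla^T)^jRm^T|\Big).
\end{equation}

It is convenient to put $\omega=(n+1)d\eta=ih_{j\bar k}dz^j\wedge d\bar z^k$, to measure transverse tensors with $h$, and to multiply time by $2n+2$. This changes norms and eigenvalues only by fixed factors. The \emph{K\"ahler class} of $\eta_0$ consists of the Sasaki structures with the same $\xi$, the same foliation charts, and
\begin{equation}\label{class}
\eta_\phi=\eta_0+\tfrac{i}{2n+2}(\dbar-\partial)\phi,\qquad \omega_\phi=\omega_0+\ddb\phi>0,
\end{equation}
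where $\phi$ is real and basic. They all have the same volume. Let $d\mu$ be the Riemannian measure, which is proportional to $\omega^n\wedge\eta$, scaled to have mass one. The \emph{transverse Ricci potential} is the real basic function $u$ such that
\[
\omega-Ric(\omega)=\ddb u,\qquad d\rho:=e^{-u}d\mu\ \text{ has mass one}.
\]
The structure is Sasaki-Einstein exactly when $Ric(\omega)=\omega$. With $\Delta=h^{j\bar k}\partial_j\partial_{\bar k}$ and $R=\tr_\omega Ric(\omega)$ we have $\Delta u=n-R$. In a chart,
\begin{equation}\label{psi}
\psi:=u-\log\det(h_{j\bar k})\quad\text{satisfies}\quad \partial_j\partial_{\bar k}\psi=h_{j\bar k}.
\end{equation}
We denote the $L^2$ norms for $d\mu$ and $d\rho$ by $\|\cdot\|_\mu$ and $\|\cdot\|_\rho$.

A section of $\E^{1,0}$ is a vector field modulo $\xi$ of the local form $V=V^j\partial_j$, with basic coefficients. The tensor $\dbar V$ has components $\partial_{\bar k}V^j$, so the space $\hol=\ker\dbar$ depends only on $\xi$ and the transverse complex structure. A basic function $f$ gives the section $\nabla f=h^{j\bar k}\partial_{\bar k}f\,\partial_j$. The Fredholm alternative and the spectral theorem hold for self-adjoint transversally elliptic operators on basic sections \cite{EK}. In particular, if $\pi$ is the $L^2(d\mu)$ projection onto $\hol$ and $\lambda$ is the first positive eigenvalue of $\dbar^\dagger\dbar=-h^{j\bar k}\nabla^T_j\nabla^T_{\bar k}$, then
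\begin{equation}\label{gap}
\|V-\pi V\|_\mu\le\lambda^{-1/2}\|\dbar V\|_\mu .
\end{equation}
The Futaki invariant and the Mabuchi energy $\nu$ are given, up to positive factors, by
\begin{equation}\label{futmab}
\Fut(X)=\int_SXu\,d\mu=\langle X,\nabla u\rangle_\mu\quad(X\in\hol),\qquad
\frac{d}{ds}\nu(\phi_s)=\int_S\dot\phi_s\,\Delta u\,d\mu ,
\end{equation}
where the last integral is computed with $\omega_{\phi_s}$. The first does not depend on the structure in the K\"ahler class, and $\nu$ does not depend on the path \cite{BGS, FOW}.

In this notation the flow is $\dot\omega=\omega-Ric(\omega)=\ddb u$. It exists for all $t\ge0$ and stays in the K\"ahler class of $\eta_0$ \cite{SWZ}. Perelman's estimates, which hold along every such flow, were extended to Sasaki manifolds by Collins and He. We use them in the following form.

\begin{Theorem}[\cite{C2}, Theorem 1.3 and \S7; \cite{He}]\label{perelman}
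There are constants $A,\kappa>0$, depending only on $g_0$, such that for all $t\ge0$
\[
|u|+|du|_{g(t)}+\operatorname{diam}(S,g(t))\le A,
\]
and for $0<r\le1$ the $r$-neighbourhood in $(S,g(t))$ of any Reeb orbit has $\mu$-measure at least $\kappa r^{2n}$.
\end{Theorem}

Below, $c$ and $C$ denote positive constants independent of $t$.

\section{The $\dbar$-operator and the Decay of the Entropy}

We first work with a fixed structure in the K\"ahler class. The adjoint of $\nabla$ with respect to $d\rho$ is the weighted divergence
\[
\delta V=-\nabla^T_jV^j+V^j\partial_ju=(-\partial_j+\psi_j)V^j,\qquad
\langle V,\nabla f\rangle_\rho=\int_S(\delta V)\bar f\,d\rho ,
\]
where $\psi_j=\partial_j\psi$. The next lemma is the weighted Bochner formula of Futaki \cite{Fut}.

\begin{Lemma}\label{bochner}
Every $X\in\hol$ satisfies $X=\nabla\delta X$. Every gradient $V=\nabla f$ satisfies
\[
\|\delta V\|_\rho^2=\|V\|_\rho^2+\|\dbar V\|_\rho^2 .
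\]
\end{Lemma}

\begin{proof}
For any section $V$, \eqref{psi} gives
\[
\partial_{\bar k}\delta V=h_{j\bar k}V^j+(-\partial_j+\psi_j)\partial_{\bar k}V^j,
\]
which proves the first claim. Contracting with $\overline{V^k}$ and putting $U^j=\overline{V^k}\partial_{\bar k}V^j$, we get
\[
\overline{V^k}\,\partial_{\bar k}\delta V=|V|^2+\delta U+\partial_{\bar k}V^j\,\overline{\partial_{\bar j}V^k}.
\]
If $V=\nabla f$, the last term is $|\dbar V|^2$, because $\nabla^T_{\bar k}\nabla^T_{\bar j}f$ is symmetric. Now integrate against $d\rho$.
\end{proof}

By the first claim every element of $\hol$ has a Hamiltonian, so it makes no difference whether (F) is imposed on $\hol$ or, as in \cite{FOW}, on Hamiltonian holomorphic vector fields.

Along the flow we set
\[
H=-\int_Su\,d\rho,\qquad v=u+H,\qquad\text{so that}\quad\int_Sv\,d\rho=0,\quad |v|\le2\|u\|_{C^0}.
\]
Differentiating \eqref{psi} in time shows that the global function $\dot\psi=\dot u-\Delta u$ satisfies $\ddb\dot\psi=\ddb v$. Also $\partial_t\,d\rho=-\dot\psi\,d\rho$, and $d\rho$ has constant mass, so $\dot\psi$ has $\rho$-mean zero. Hence $\dot\psi=v$, that is,
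\begin{equation}\label{evol}
\dot u=\Delta u+v,\qquad \partial_t\,d\rho=-v\,d\rho .
\end{equation}

\begin{prop}\label{squares}
At each time there is a section $V$ of $\E^{1,0}$ such that
\[
-\dot H=\|\nabla u\|_\rho^2-\|v\|_\rho^2=\|\nabla u-V\|_\rho^2+\|\dbar V\|_\rho^2 .
\]
In particular, $H$ is non-increasing and $\|v\|_\rho\le\|\nabla u\|_\rho$.
\end{prop}

\begin{proof}
By \eqref{evol}, $-\dot H=\int_S(\Delta u+v-uv)\,d\rho=\|\nabla u\|_\rho^2-\|v\|_\rho^2$. The operator $\delta\nabla$ on basic functions is transversally elliptic and self-adjoint for $d\rho$, and its kernel consists of the constants. Since $v$ has mean zero, there is a smooth complex-valued basic function $f$ with $\delta\nabla f=v$. Take $V=\nabla f$. Then $\langle V,\nabla u\rangle_\rho=\int_Svu\,d\rho=\|v\|_\rho^2$, while $\|V\|_\rho^2+\|\dbar V\|_\rho^2=\|v\|_\rho^2$ by Lemma~\ref{bochner}. Therefore
\[
\|\nabla u-V\|_\rho^2+\|\dbar V\|_\rho^2=\|\nabla u\|_\rho^2-2\|v\|_\rho^2+\|v\|_\rho^2 .\qedhere
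\]
\end{proof}

Next we compare $H$ with norms of $u$. The passage from $L^2$ to $C^0$ is taken from \cite{PSSW}.

\begin{Lemma}\label{size}
We have $c\|u\|_{C^0}^{2n+2}\le H\le C\|\nabla u\|_\mu^2$, where $c$ and $C$ depend only on $g_0$.
\end{Lemma}

\begin{proof}
The measures $d\mu$ and $d\rho$ agree up to a factor $e^{\pm A}$, and $e^y-1-y$ is comparable to $y^2$ for $|y|\le 2A$. Since $\int_Se^ud\rho=1$,
\[
H\le e^H-1=\int_S(e^v-1-v)\,d\rho\le C\|v\|_\rho^2\le C\|\nabla u\|_\rho^2,
\qquad
H=\int_S(e^u-1-u)\,d\rho\ge c\|u\|_\mu^2 .
\]
Let $|u|$ attain its maximum $b\le A$ at $p$. As $u$ is basic and $|du|\le A$, we have $|u|\ge b/2$ within distance $b/(2A)$ of the Reeb orbit of $p$. Theorem~\ref{perelman} now gives $\|u\|_\mu^2\ge c\,b^{2n+2}$.
\end{proof}

\begin{prop}\label{decay}
If (F) holds, then for all $t\ge0$
\[
\dot H\le-c_0\frac{\lambda_t}{1+\lambda_t}H,
\]
where $c_0>0$ depends only on $g_0$.
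\end{prop}

\begin{proof}
By \eqref{futmab}, condition (F) says that $\nabla u\perp\hol$ in $L^2(d\mu)$. With $V$ as in Proposition~\ref{squares}, it follows from \eqref{gap} that
\[
\|\nabla u\|_\mu\le\|\nabla u-\pi V\|_\mu\le\|\nabla u-V\|_\mu+\lambda_t^{-1/2}\|\dbar V\|_\mu .
\]
By the Cauchy-Schwarz inequality and $d\mu\le e^Ad\rho$, we get $\|\nabla u\|_\mu^2\le e^A(1+\lambda_t^{-1})(-\dot H)$. Now apply Lemma~\ref{size}.
\end{proof}

\section{Proof of Theorem~\ref{thm1} part {\it (i)}}

We need Shi's derivative bounds \cite{Shi} only with constants depending on the initial metric, and in that form the proof is brief.

\begin{Lemma}\label{shi}
If $Rm^T$ is uniformly bounded along the flow, then so is $Q_k=|(\nabla^T)^kRm^T|^2$ for each $k$.
\end{Lemma}

\begin{proof}
In each chart $\omega(t)$ is a normalized K\"ahler-Ricci flow, so the basic functions $Q_k$ obey Hamilton's pointwise inequalities \cite[\S13]{Ham}
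\[
(\partial_t-\Delta)Q_k\le-Q_{k+1}+CQ_k+C\sum_{j=0}^k(Q_jQ_{k-j}Q_k)^{1/2}.
\]
Suppose that $Q_0,\dots,Q_{k-1}$ are bounded. Then $(\partial_t-\Delta)Q_k\le C_1(Q_k+1)$ and $(\partial_t-\Delta)Q_{k-1}\le C-Q_k$. Thus $G=Q_k+(C_1+1)Q_{k-1}$ satisfies $(\partial_t-\Delta)G\le C-G$, and the maximum principle bounds $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1} part {\it (i)}]
Along the flow $\dot\nu=\int_Su\Delta u\,d\mu=-\|\nabla u\|_\mu^2\le-cH$, by \eqref{futmab} and Lemma~\ref{size}. So (M) makes $H$ integrable on $[0,\infty)$. Being non-negative and monotone, $H$ tends to zero (compare \cite[Corollary 1]{Don}), and hence so does $\|u\|_{C^0}$. Let $B=\omega-Ric(\omega)=\ddb u$. Integrating by parts $k+2$ times and using Lemma~\ref{shi},
\[
\int_S|(\nabla^T)^kB|^2d\mu\le C\int_S|u|\,|(\nabla^T)^{2k+2}B|\,d\mu\le C_k\|u\|_{C^0}\longrightarrow0 .
\]
By \eqref{compare}, every Sobolev norm of $B$ with respect to $g(t)$ tends to zero.
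\end{proof}

\section{Convergence under Conditions (F) and (T)}

As in \cite{Zhang}, we bound the K\"ahler potential by integrating $v$ in time. The estimates of Yau and Cao \cite{Yau, Cao} then bound its derivatives, and interpolation supplies the rate.

\begin{prop}\label{converge}
Suppose that $\epsilon(t)=\int_t^\infty\|u(s)\|_{C^0}\,ds$ is finite. Then there is a Sasaki-Einstein metric $g_\infty$ with $\|g(t)-g_\infty\|_{C^k(g_0)}\le C_k\,\epsilon(t)^{1/2}$ for every $k$.
\end{prop}

\begin{proof}
Let $\phi(t)=\int_0^tv\,ds$, so that $\omega(t)=\omega_0+\ddb\phi(t)$. The functions $\phi(t)$ are uniformly bounded and have a uniform limit $\phi_\infty$, with $\|\phi(t)-\phi_\infty\|_{C^0}\le2\epsilon(t)$. By \eqref{evol}, $d\rho_t=e^{-\phi}d\rho_0$, which means that
\begin{equation}\label{MA}
\omega^n=e^{u-u(0)-\phi}\,\omega_0^n .
\end{equation}
Thus $\omega^n/\omega_0^n$ lies between two positive constants.

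The pointwise Aubin-Yau inequality (see \cite{SoW}) reads $(\partial_t-\Delta)\log\tr_{\omega_0}\omega\le C_0\tr_\omega\omega_0+1$, where $C_0$ depends only on the curvature of $\omega_0$. Since $(\partial_t-\Delta)\phi=v-n+\tr_\omega\omega_0$, the function $G=\log\tr_{\omega_0}\omega-(C_0+1)\phi$ satisfies
\[
(\partial_t-\Delta)G\le C-\tr_\omega\omega_0 .
\]
If the maximum of $G$ on $S\times[0,t_1]$ occurs at a positive time, then at that point $\tr_\omega\omega_0\le C$, and so $\tr_{\omega_0}\omega\le(\tr_\omega\omega_0)^{n-1}\omega^n/\omega_0^n\le C$. Hence $G$ is bounded above for all time. Together with \eqref{MA} this gives $C^{-1}\omega_0\le\omega(t)\le C\omega_0$.

A solution of $\partial_s\tilde\omega=-Ric(\tilde\omega)$ on a ball in $\mathbb{C}^n$, for $0\le s\le\frac12$, which is uniformly equivalent to the Euclidean metric, obeys uniform bounds in every $C^k$ on the half ball at $s=\frac12$ \cite[Corollary 1.2]{ShW}. Apply this to $\tilde\omega(s)=(1-s)\,\omega(t-\log(1-s))$ in finitely many foliation charts. It follows that $\omega(t)$ is bounded in every $C^k$. By the Schauder estimates for $\Delta_{\omega_0}\phi=\tr_{\omega_0}\omega-n$, so is $\phi(t)$. Thus $\phi_\infty$ is smooth, $\omega_\infty=\omega_0+\ddb\phi_\infty$ is positive, and interpolation on the fixed manifold $(S,g_0)$ gives
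\[
\|\phi(t)-\phi_\infty\|_{C^k}\le C\|\phi(t)-\phi_\infty\|_{C^0}^{1/2}\|\phi(t)-\phi_\infty\|_{C^{2k}}^{1/2}\le C_k\,\epsilon(t)^{1/2}.
\]
By \eqref{class}, $\eta(t)$ and $g(t)=g^T(t)+\eta(t)\otimes\eta(t)$ converge at the same rate. Finally, $\|u\|_{C^0}\to0$ along some sequence of times tending to infinity, so \eqref{MA} yields $\omega_\infty^n=e^{-u(0)-\phi_\infty}\omega_0^n$. Taking Ricci forms gives $Ric(\omega_\infty)=\omega_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2} part {\it (i)}]
By Proposition~\ref{decay} and (T), $H$ decays exponentially. By Lemma~\ref{size}, so do $\|u\|_{C^0}$ and $\epsilon(t)$. Now apply Proposition~\ref{converge}.
\end{proof}

\section{Compactness and the Proof of Theorem~\ref{thm1} part {\it (ii)}}

It remains to derive (F) and (T) from the hypotheses of Theorem~\ref{thm1}. The first implication is Mabuchi's argument \cite{Mab}.

\begin{Lemma}\label{MF}
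Condition (M) implies condition (F).
\end{Lemma}

\begin{proof}
Let $X\in\hol$, and write $X=\nabla\theta$ with respect to $\omega_0$ by Lemma~\ref{bochner}, so that $\iota_X\omega_0=i\dbar\theta$. The lift of $X+\bar X$ to $\ker\eta_0$ commutes with $\xi$, and its flow $\sigma_s$ is transversally holomorphic. By Cartan's formula $\sigma_s^*\omega_0=\omega_{\phi_s}$, where $\phi_s=\int_0^s\sigma_r^*(\theta+\bar\theta)\,dr$. The measure $d\mu$ of $\omega_{\phi_s}$ is $\sigma_s^*d\mu_0$, because $\omega^n\wedge\alpha$ is the same for all one-forms $\alpha$ with $\alpha(\xi)=1$. Changing variables in \eqref{futmab}, we find
\[
\frac{d}{ds}\nu(\phi_s)=\int_S(\theta+\bar\theta)\,\Delta_{\omega_0} u(0)\,d\mu_0=-2\operatorname{Re}\Fut(X)\qquad\text{for all }s\in\mathbb{R}.
\]
Under (M) this constant must vanish. The same applies to $iX$.
\end{proof}

For (T) we follow the compactness strategy of \cite{PS, C}. Continuity of the eigenvalues is not required, since Rellich's lemma gives all that we use.

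\begin{Lemma}\label{jump}
Let $\mathfrak{s}_m$ be Sasaki structures on $S$ converging in $C^\infty$ to a Sasaki structure $\mathfrak{s}_\infty$. If $\dim\hol(\mathfrak{s}_m)=N$ for all finite $m$ and $\lambda(\mathfrak{s}_m)\to0$, then $\dim\hol(\mathfrak{s}_\infty)>N$.
\end{Lemma}

\begin{proof}
Given a Sasaki structure, let $\Pi=-\frac12(\Phi^2+i\Phi)$ be the projection of $TS\otimes\mathbb{C}$ onto $D^{1,0}$. Define an operator on all complex vector fields $W$ by
\[
PW=\Big(\nabla^T_\xi(\Pi W),\ \ \nabla^T_{\bar\Pi(\cdot)}(\Pi W),\ \ \nabla^g(W-\Pi W)\Big).
\]
Lifted to $D^{1,0}$, the sections of $\E^{1,0}$ are the fields with $W=\Pi W$ and $\nabla^T_\xi W=0$, and for these $PW=(0,\dbar W,0)$. The symbol of $P$ is injective, because a real covector which annihilates $\xi$ and $D^{0,1}$ is zero. Using the norms of $g_\infty$, we therefore have
\[
\|W\|_{(1)}\le C\big(\|P_mW\|_{L^2}+\|W\|_{L^2}\big)
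\]
for $m=\infty$. The coefficients of $P_m$ converge uniformly to those of $P_\infty$, so this holds with one constant for all large $m$.

For each $m$ take the first $N+1$ orthonormal eigensections $W_m^0,\dots,W_m^N$ of $\dbar^\dagger\dbar$. Then $\|P_mW_m^a\|^2_{L^2}\le C\lambda(\mathfrak{s}_m)\to0$, so the $W_m^a$ are bounded in $\|\cdot\|_{(1)}$. Along a subsequence they converge, weakly in this norm and strongly in $L^2$, to orthonormal fields $W^a$ with $\Pi_\infty W^a=W^a$ and $P_\infty W^a=0$. These are smooth by elliptic regularity, and so they are $N+1$ independent elements of $\hol(\mathfrak{s}_\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1} part {\it (ii)}]
By Lemma~\ref{MF} and Theorem~\ref{thm2} part {\it (i)}, it is enough to prove (T). Suppose that $\lambda_{t_m}\to0$. The metrics $g(t_m)$ have fixed volume and, by Theorem~\ref{perelman}, bounded diameter. Their curvature tensors are bounded with all derivatives, by Lemma~\ref{shi} and \eqref{compare}. Under these bounds the Cheeger-Gromov theorem \cite{Che, Ham2} provides a subsequence and diffeomorphisms $F_m$ of $S$ such that $F_m^*g(t_m)$ converges in $C^\infty$ to a metric. The unit Killing fields $F_m^*\xi$ have bounded covariant derivatives of all orders, by \eqref{sasaki}, so they too converge along a further subsequence. Equation \eqref{sasaki} passes to the limit, which is therefore a Sasaki structure. Pulling back changes neither $\lambda$ nor $\dim\hol$, so Lemma~\ref{jump} contradicts (C).
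\end{proof}

\section{The Proofs of Theorem~\ref{thm2} and Corollary~\ref{cor}}

\begin{proof}[Proof of Theorem~\ref{thm2} parts {\it (ii)} and {\it (iii)}]
Suppose that $g(t)$ converges in $C^\infty$ to a Sasaki-Einstein metric. Then $\eta(t)=g(t)(\xi,\cdot)$ and $\Phi(t)=\nabla^{g(t)}\xi$ converge as well. The limit structure has the same Reeb field and transverse complex structure as $g_0$, and hence the same space $\hol$. So the flow extends to a continuous family of Sasaki structures over the compact interval $[0,\infty]$, with $\dim\hol$ constant. By Lemma~\ref{jump} there is no sequence with $\lambda_{t_m}\to0$, which proves (T).

Since the limit is Einstein, $R\to n$ uniformly, and so $\|\nabla u\|_\mu^2=\int_Su(R-n)\,d\mu\to0$. For $X\in\hol$ it follows that $|\Fut(X)|\le\|X\|_\mu\|\nabla u\|_\mu\to0$. The left side is independent of $t$, which proves (F). Part {\it (iii)} is now a consequence of part {\it (i)}.
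\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Choose $K$ with $c_0K>2n+2$. For large $t$ we have $\lambda_t/(1+\lambda_t)\ge K/(t+K)$, so Proposition~\ref{decay} gives $H\le C(t+K)^{-c_0K}$. By Lemma~\ref{size}, $\|u\|_{C^0}$ is integrable in time. The flow converges by Proposition~\ref{converge}, and the rate is exponential by Theorem~\ref{thm2} part {\it (iii)}.
\end{proof}

\end{document}
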